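\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Fam}{\mathcal{F}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{\sc Bounded domains without complete minimal annular ends:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mart\'{\i}n, Meeks and
Nadirashvili that, once suitable horizontal curves are deleted from a
bounded domain of $\R^3$, no complete minimal surface with an annular
end can be properly immersed in it. The original proof rests on
Bourgain's theorem on radial variation. We replace this by the fact
that the gradient flow of a harmonic function preserves area.

\vspace{.2cm}\noindent {\it 2020 Mathematics Subject Classification.}
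Primary 53A10; Secondary 53C42.
\end{abstract}

\section{Introduction}

The purpose of this note is to prove the main theorem of Mart\'{\i}n,
Meeks and Nadirashvili \cite{mmn} by elementary means. In their
terminology, a domain is {\it universal} for a class of minimal
surfaces when the complete, properly immersed members of the class in
that domain are all recurrent. Bounded harmonic functions on a
recurrent surface are constant, so for a bounded domain this says that
there are no such members. A family of curves in a domain is
{\it proper} if each compact subset of the domain meets only finitely
many of them.

\begin{theorem}[Mart\'{\i}n, Meeks, Nadirashvili]\label{th:main}
Every bounded open domain $\Dom\subset\R^3$ contains a proper countable
family $\Fam$ of pairwise disjoint horizontal simple closed curves such
that $\widetilde\Dom=\Dom-\bigcup\Fam$ is universal for minimal
surfaces with at least one annular end. Consequently, a complete
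properly immersed minimal surface of finite genus in $\widetilde\Dom$
has uncountably many ends.
\end{theorem}

The word ``properly'' is implicit in the last assertion as stated in
\cite{mmn}. It cannot be dropped, in view of the first example below.

The theorem belongs to the circle of problems begun by Calabi's
question on the existence of complete bounded minimal surfaces.
Nadirashvili \cite{na} found a complete minimal disk in a ball.
Mart\'{\i}n and Morales \cite{mamo} obtained proper examples in all
smooth bounded domains, and Ferrer, Mart\'{\i}n and Meeks \cite{fmm} did
so with arbitrary topology. Theorem~\ref{th:main} shows that some
regularity of the domain is needed for these results. Its proof in
\cite{mmn} has two parts. The deleted curves first force the height
function to have a limit along any annular end. The end is then
parameterized conformally, and a divergent curve of finite length is
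found from Fatou's theorem, the Poisson representation and a deep
theorem of Bourgain \cite{bo} on the radial variation of bounded
harmonic functions. Alarc\'on and Nadirashvili \cite{an} use Bourgain's
theorem in the same way. Mart\'{\i}n and Meeks \cite{mame} later treated
surfaces of bounded mean curvature, with a more intricate family of
curves and a considerably longer argument.

We keep the first part of the proof in \cite{mmn}, which is already
elementary: the use of rational heights and the maximum principle
argument below are theirs, and we only shorten the construction of the
curves. Our contribution is the second part. If $x_3$ has a limit along
an end, then it has finite Dirichlet integral there. By flowing along
$\nabla x_1$ for a fixed time, we show that twice this integral bounds
the area of the end outside a compact collar. This contradicts
completeness. No conformal parameterization and no boundary theory of
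harmonic functions is used.

Several ideas in this argument have precedents. Averaging over gradient
lines is a form of the length--area method, as in Gross's star theorem
\cite{ne}. Playing finite area against completeness occurs in
\cite{mame}, for ends whose limit set is a point or lies in a deleted
curve. Colding and Minicozzi \cite{cm} use the Dirichlet integral of the
height to control the volume of minimal submanifolds that are proper in
Euclidean space. The lower bound that we need for the area of intrinsic
balls goes back to Yau (see \cite[Lemma~1]{csz}), and we include a
proof.

At the end of Section 2 we record what the second part gives for
surfaces of arbitrary topology.

\section{Proof of Theorem 1}

Fix a smooth proper function $\rho\colon\Dom\to[0,\infty)$ and a
sequence $t_1,t_2,\ldots$ of rational numbers in which every rational
occurs infinitely often. By Sard's theorem, the restriction of $\rho$ to
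$\Dom\cap\{x_3=t_n\}$ has a regular value $c_n\in(n,n+1)$. Then
$$\Gamma_n=\{x\in\Dom \mid x_3=t_n,\ \rho(x)=c_n\}$$
is a compact one-manifold, that is, a finite and possibly empty union of
disjoint horizontal simple closed curves. Let $\Fam$ consist of the
components of all the $\Gamma_n$. These curves are pairwise disjoint
because the $c_n$ are distinct, and the family is proper because
$c_n\to\infty$. Their union is a closed submanifold of $\Dom$ of
codimension two, so $\widetilde\Dom$ is open and connected.

Arguing by contradiction, let
$f=(x_1,x_2,x_3)\colon M\to\widetilde\Dom$ be a complete proper minimal
immersion, and let $E\cong\mathbb{S}^1\times[0,\infty)$ be a smooth
closed subdomain of $M$ representing an annular end. We write $\rho$
also for $\rho\circ f$. Gradients, distances and areas refer to the
induced metric on $E$, in which the $x_i$ are harmonic and
$|\nabla x_i|\le1$.

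\medskip

We first show that {\it $x_3$ has a limit at infinity on $E$.} The
cluster values of $\rho$ at infinity form an interval of $[0,\infty]$,
since the subends $\mathbb{S}^1\times[s,\infty)$ are connected. Suppose
that $p_k$ diverges in $E$ and $\rho(p_k)\to c<\infty$. A subsequence of
$f(p_k)$ then converges in $\Dom$. As $f$ is proper in $\widetilde\Dom$,
the limit lies on some $\Gamma_n$, and so $c=c_n$. The interval is
therefore a single point, either some $c_n$ or $\infty$. In the first
case $f$ accumulates along $E$ only on $\Gamma_n$, and $x_3\to t_n$.

Assume then that $\rho\to\infty$ and that $x_3$ has no limit. Choose a
rational $t$ with $\liminf x_3<t<\limsup x_3$. The set
$Z=\{p\in E\mid x_3(p)=t\}$ meets every subend, so $\rho$ is unbounded
on $Z$. On the other hand, $\rho|_Z$ omits every $c_n$ with $t_n=t$, and
these values are arbitrarily large. Hence $\rho$ is bounded on each
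component of $Z$, so each component is compact. Fix an omitted value
larger than $\max_{\partial E}\rho$. Infinitely many components of $Z$
lie above this value, and none of these meets $\partial E$. Take two of
them. A level set of a nonconstant harmonic function is locally of the
form $\{\operatorname{Re}z^m=0\}$, $m\geq1$, so each of the two is a
finite graph without endpoints and contains a simple closed curve. Since
$E$ is an annulus, either one of these two curves bounds a disk in $E$,
or together they bound a compact annulus. By the maximum principle
$x_3\equiv t$ on that region, and hence on $E$ by analyticity. This
contradicts the choice of $t$, so the limit exists.

\medskip

After a translation we may assume that $x_3\to0$ at infinity and that
$0\le x_1\le b$ on $E$, for some $b>0$. Next we check that {\it $x_3$
has finite Dirichlet integral.} For $\varepsilon>0$, the Lipschitz
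function $w=\max(x_3-\varepsilon,0)+\min(x_3+\varepsilon,0)$ has compact
support in $E$, and $|w|\le|x_3|$. If $\nu$ is the outward conormal, the
divergence theorem gives
$$\int_{\{|x_3|>\varepsilon\}}|\nabla x_3|^2
=\int_E\langle\nabla w,\nabla x_3\rangle
=\int_{\partial E}w\,\partial_\nu x_3\le\int_{\partial E}|x_3|.$$
Since $\nabla x_3=0$ almost everywhere on $\{x_3=0\}$, letting
$\varepsilon\to0$ yields
\begin{equation}\label{eq:energy}
\int_E|\nabla x_3|^2<\infty.
\end{equation}

\medskip

The main step is the following estimate: {\it every compact set
$U\subset E$ with $\dist(U,\partial E)>2b$ satisfies}
\begin{equation}\label{eq:area}
\Area(U)\le2\int_E|\nabla x_3|^2.
\end{equation}
Let $\varphi_s$ be the flow of $\nabla x_1$. Its speed is at most $1$
and $E$ is complete, so $\varphi_s$ is defined near $U$, with values in
$E$, for $0\le s\le2b$. Each $\varphi_s$ is injective, and it preserves
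area because $\operatorname{div}\nabla x_1=0$. For $p\in U$ we have
$$\int_0^{2b}|\nabla x_1|^2(\varphi_s(p))\,ds
=x_1(\varphi_{2b}(p))-x_1(p)\le b.$$
In terms of a local unit normal $(N_1,N_2,N_3)$,
$$|\nabla x_1|^2+|\nabla x_3|^2=2-N_1^2-N_3^2\ge1,$$
and therefore
$$\int_0^{2b}|\nabla x_3|^2(\varphi_s(p))\,ds\ge 2b-b=b.$$
Integrating over $p\in U$ and changing variables, we obtain
$$b\,\Area(U)\le\int_0^{2b}\!\!\int_{\varphi_s(U)}|\nabla x_3|^2\,dA\,ds
\le2b\int_E|\nabla x_3|^2,$$
which is \eqref{eq:area}.

\medskip

It remains to observe that {\it $U$ can have arbitrarily large area.}
Let $R>0$. Since $E$ is complete and noncompact and $\partial E$ is
compact, there is a point $p$ with $\dist(p,\partial E)>R+2b$. The
closed intrinsic ball $B(p,R)$ is then an admissible set $U$. The
function $h=\frac12|f-f(p)|^2$ satisfies $\Delta h=2$ and
$|\nabla h|\le|f-f(p)|\le\dist(p,\cdot)$. So in time $s$ the flow of
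$\nabla h$ multiplies areas by $e^{2s}$ and, by Gronwall's inequality,
multiplies the distance to $p$ by at most $e^s$. Taking
$0<\varepsilon<R$ and $e^s=R/\varepsilon$, we find
$$\Area B(p,R)\ge\frac{R^2}{\varepsilon^2}\,\Area B(p,\varepsilon)
\longrightarrow\pi R^2\qquad(\varepsilon\to0).$$
Thus \eqref{eq:area} gives $\pi R^2\le2\int_E|\nabla x_3|^2$ for every
$R$, contrary to \eqref{eq:energy}. This proves the first assertion of
the theorem.

For the second, let $M$ be a complete properly immersed minimal surface
of finite genus in $\widetilde\Dom$. It is noncompact, so its ends form
a nonempty compact metrizable space. If this space were countable, it
would have an isolated point by Baire's theorem. But an isolated end of
a surface of finite genus is annular \cite{ri}, and we have just
excluded annular ends. \qed

\vskip .5cm

We close with two remarks. First, the argument takes place entirely on
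$E$, so $M$ may be nonorientable, and the first assertion also holds
when $M$ has compact boundary.

Second, the topology of $E$ was used only to show that $x_3$ has a
limit. The rest of the proof applies to any connected, noncompact,
complete minimal surface in $\R^3$ with compact boundary. It shows that
{\it if $x_1$ is bounded on such a surface, then $x_3$ has infinite
Dirichlet integral and has no finite limit at infinity.} In particular,
if the surface is bounded, then its limit set is not contained in any
plane, whatever its genus and number of ends.

\begin{thebibliography}{99}

\bibitem{an} A. Alarc\'on and N. Nadirashvili, {\it Limit sets for
complete minimal immersions}, Math. Z. {\bf 258} (2008), 107--113.

\bibitem{bo} J. Bourgain, {\it On the radial variation of bounded
analytic functions on the disc}, Duke Math. J. {\bf 69} (1993),
671--682.

\bibitem{csz} H.-D. Cao, Y. Shen and S. Zhu, {\it The structure of
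stable minimal hypersurfaces in $\R^{n+1}$}, Math. Res. Lett. {\bf 4}
(1997), 637--644.

\bibitem{cm} T. H. Colding and W. P. Minicozzi II, {\it Minimal
submanifolds confined in space}, arXiv:2605.15031.

\bibitem{fmm} L. Ferrer, F. Mart\'{\i}n and W. H. Meeks III,
{\it Existence of proper minimal surfaces of arbitrary topological
type}, Adv. Math. {\bf 231} (2012), 378--413.

\bibitem{mame} F. Mart\'{\i}n and W. H. Meeks III, {\it Calabi--Yau
domains in three manifolds}, Amer. J. Math. {\bf 134} (2012),
1329--1344; arXiv:0906.4638.

\bibitem{mmn} F. Mart\'{\i}n, W. H. Meeks III and N. Nadirashvili,
{\it Bounded domains which are universal for minimal surfaces}, Amer. J.
Math. {\bf 129} (2007), 455--461; arXiv:math/0504324.

\bibitem{mamo} F. Mart\'{\i}n and S. Morales, {\it Complete proper
minimal surfaces in convex bodies of $\R^3$, II. The behavior of the
limit set}, Comment. Math. Helv. {\bf 81} (2006), 699--725.

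\bibitem{na} N. Nadirashvili, {\it Hadamard's and Calabi--Yau's
conjectures on negatively curved and minimal surfaces}, Invent. Math.
{\bf 126} (1996), 457--465.

\bibitem{ne} R. Nevanlinna, {\it Analytic Functions}, Springer, 1970.

\bibitem{ri} I. Richards, {\it On the classification of noncompact
surfaces}, Trans. Amer. Math. Soc. {\bf 106} (1963), 259--269.

\end{thebibliography}

\end{document}
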